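# A Max–Min Proof of the Stability of Average Persistence Landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazal, Fasy, Lecci, Michel, Rinaldo and Wasserman bound the change in the expected persistence landscape of $m$ random points by $m^{1/p}$ times the $p$-Wasserstein distance between the sampling measures. We derive their theorem from one elementary identity: a landscape is a maximum of minima of the entry times of simplices, over index sets that do not depend on the sample. The proof uses no bottleneck distance, matching or interleaving, and quotes no stability theorem. We also show that, under two conventions for the filtration, the printed bound needs a factor $2^{1-1/p}$, and that this factor is optimal.

## 1 Introduction

Topological data analysis describes a point cloud by the components, loops and cavities that appear when nearby points are joined. Persistent homology records the scales at which these features appear and vanish, and the persistence landscape (Bubenik, 2015) turns that record into a function. For large data sets, Chazal et al. (2014a) proposed averaging the landscapes of small random subsamples. Their main result, Theorem 5 of the arXiv version, says that the expected landscape is Lipschitz in the sampling measure for the Wasserstein distance.

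**Contribution and Related Work.** We give a short proof of that theorem. The original proof uses three lemmas to carry a Wasserstein bound from points to samples, then to diagrams, and then to expected landscapes. It imports the stability of landscapes in the bottleneck distance (Bubenik, 2015, Theorem 13). It also imports the stability of persistence diagrams (Cohen-Steiner et al., 2007; Chazal et al., 2014b), which is where the difficulty lies. Gómez and Mémoli (2021) prove related bounds for distributions of diagrams.

The shortest route we can assemble from the literature avoids the bottleneck distance. It constructs an interleaving between the persistence modules of two samples (Chazal et al., 2014b), bounds the landscape distance by the interleaving distance (Bubenik, 2015, Theorem 17), and couples the samples.

We replace the first two of these steps by an identity about a *single* sample (Lemma 2). Its proof needs only the fact that composing linear maps cannot increase rank. The homology of one sample is never compared with that of another. What remains is the triangle inequality and Jensen's inequality.

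Several ideas are borrowed. The description of landscapes by ranks and the use of rank monotonicity are due to Bubenik (2015). So is the first inequality in (4) below, which is a case of his $\infty$-landscape stability theorem and which we reprove. The product coupling is that of Chazal et al. (2014a). Viewing filtrations as functions on a fixed complex is standard; see Carrière et al. (2021). The plan imitates the derivation of Weyl's eigenvalue inequality from the Courant–Fischer formula.

We have not found Lemma 2 in the literature. The closest formula, in Bubenik (2020, Section 4), writes the landscape as a tropical rational function of the points of the diagram. Using it here would still require comparing two diagrams.

**Outline.** Section 2 recalls the definitions. Section 3 states the max–min formula, Section 4 states the theorem, and Section 5 concludes. The proof is in Appendices A and B. Appendix C, which the proof does not use, shows that the correction to the constant is necessary.

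## 2 Background

Fix a coefficient field and a degree $q\ge0$. We write $u_+=\max\{u,0\}$.

### 2.1 Geometric Complexes

Let $S$ be a finite subset of a metric space $(\mathbb X,\rho)$. A nonempty subset of $S$ is a simplex of

- the *Vietoris–Rips complex* $\mathrm{Rips}_\alpha(S)$ if its diameter is at most $\alpha$;
- the *Čech complex* $\mathrm{Cech}_\alpha(S)$ if it lies in a closed ball of radius $\alpha$;
- the *$\alpha$-complex*, for $\mathbb X\subset\mathbb R^n$, if it lies on the boundary of a ball of radius at most $\alpha$ whose interior misses $S$.

Letting $\alpha$ grow gives a filtration. The Rips filtration may be indexed by diameter, as $\mathrm{Rips}_\alpha$, or by radius, as $\mathrm{Rips}_{2\alpha}$. The centres of the Čech balls may range over a fixed ambient space containing $\mathbb X$, or only over $S$. We treat all these conventions.

### 2.2 Persistence Diagrams

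For finite complexes $K\subseteq L$, let $\beta(K,L)$ be the rank of the map $\widetilde H_q(K)\to\widetilde H_q(L)$ on reduced homology. The *persistence diagram* of a finite filtration $(F_\alpha)$ is the finite multiset $D$ of pairs $b<d$ characterized by

$$
\beta(F_a,F_{a'})=\#\{(b,d)\in D:\ b\le a,\ d>a'\}\qquad\text{for all }a\le a'. \tag{1}
$$

See Edelsbrunner and Harer (2010, Section VII.1).

### 2.3 Persistence Landscapes

For $k\ge1$ and $t\in\mathbb R$, the *landscape* $\lambda(k,t)$ is the $k$th largest of the tent values $\min\{t-b,\,d-t\}_+$, $(b,d)\in D$. It is $0$ if $D$ has fewer than $k$ points. Thus, for $h\ge0$,

$$
\lambda(k,t)>h\iff \text{at least $k$ points of $D$ have } b<t-h \text{ and } d>t+h. \tag{2}
$$

The norm $\|\cdot\|_\infty$ is the supremum over both $k$ and $t$.

Using reduced homology loses nothing. Unreduced homology adds only the component that never dies. Its tent, whether or not it is truncated beyond the diameter of $\mathbb X$, is the same for every sample and lies above all the others. It therefore only shifts $k$ by one in degree zero.

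## 3 The Labelled Samples Approach

We keep a sample as a list $X=(x_1,\dots,x_m)\in\mathbb X^m$, with repetitions allowed, and write $\lambda_X$ for the landscape of the set $\{x_1,\dots,x_m\}$. Let $\Sigma$ be the complex of all nonempty subsets of $\{1,\dots,m\}$. Every sample filters this same complex, with $\sigma\in\Sigma$ entering at the time $f_X(\sigma)$ below. The last column is the constant of Theorem 4.

| | Filtration | $f_X(\sigma)$ | $c$ |
|---|---|---|---|
| (a) | Čech, ambient centres $z$ | $\inf_z\max_{i\in\sigma}\rho(z,x_i)$ | $1$ |
| (b) | $\alpha$-complex | as in (a), with $z\in\mathbb R^n$ | $1$ |
| (c) | Rips, by radius | $\frac12\max_{i,j\in\sigma}\rho(x_i,x_j)$ | $1$ |
| (d) | Rips, by diameter | $\max_{i,j\in\sigma}\rho(x_i,x_j)$ | $2^{1-1/p}$ |
| (e) | Čech, centres in the sample | $\min_{j\le m}\max_{i\in\sigma}\rho(x_i,x_j)$ | $2^{1-1/p}$ |

The first lemma is standard.

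**Lemma 1.** *In each case, the filtration $(\{f_X\le\alpha\})_\alpha$ of $\Sigma$ has the same diagram as the named filtration of $\{x_1,\dots,x_m\}$.*

For $k\ge1$, let
$$
\mathcal R_k=\{(K,L):\ K\subseteq L\text{ subcomplexes of }\Sigma,\ \beta(K,L)\ge k\}.
$$
This finite set depends on neither the sample nor the metric space. Its pairs have $K\ne\emptyset$ and $L\neq\Sigma$, because $\widetilde H_q(\emptyset)=\widetilde H_q(\Sigma)=0$.

**Lemma 2 (max–min formula).** *For all $X\in\mathbb X^m$, $k\ge1$ and $t\in\mathbb R$,*

$$
\lambda_X(k,t)=\max_{(K,L)\in\mathcal R_k}\ \min\Big\{\,t-\max_{\sigma\in K}f_X(\sigma),\ \min_{\sigma\in\Sigma\setminus L}f_X(\sigma)-t\,\Big\}_+ , \tag{3}
$$

*where the right side is $0$ if $\mathcal R_k$ is empty.*

All the topology in (3) is in the index set. The data enter only through maxima and minima of distances.

## 4 Stability of the Average Landscape

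Let $\mathcal P(\mathbb X)$ be the set of compactly supported Borel probability measures on $\mathbb X$.

**Definition 3.** For $p\ge1$ and $\mu,\nu\in\mathcal P(\mathbb X)$, the Wasserstein distance is $W_{\rho,p}(\mu,\nu)=\inf_\Pi\big(\int\rho^p\,d\Pi\big)^{1/p}$, where $\Pi$ ranges over the couplings of $\mu$ and $\nu$.

**Theorem 4.** *Let $(\mathbb X,\rho)$ be a metric space, let $\mu,\nu\in\mathcal P(\mathbb X)$, and let $X\sim\mu^{\otimes m}$ and $Y\sim\nu^{\otimes m}$. For every $p\ge1$,*
$$
\big\|\mathbb E[\lambda_X]-\mathbb E[\lambda_Y]\big\|_\infty\le c\,m^{1/p}\,W_{\rho,p}(\mu,\nu),
$$
*where $c=1$ in cases (a)–(c) and $c=2^{1-1/p}$ in cases (d) and (e).*

Chazal et al. (2014a) state the bound with $c=1$ without separating the conventions. Their proof bounds the bottleneck distance by the Hausdorff distance. That is valid in cases (a)–(c), where Theorem 4 is exactly their inequality. In cases (d) and (e), which are the literal readings of their Rips and Čech definitions, that step needs a well-known factor $2$ (Chazal et al., 2014b).

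In these two cases Theorem 4 improves on the factor $2$ and gives the printed inequality for $p=1$. For $p>1$ the printed inequality is false.

**Proposition 5.** *In cases (d) and (e), for every $p\ge1$, Theorem 4 fails with any constant $c<2^{1-1/p}$.*

**Remark 6.** The Gromov–Wasserstein extension stated by Chazal et al. also follows. We read that distance in the sense of Sturm (2006): $GW_p$ is the infimum of $W_{\rho,p}$ over isometric embeddings of the two supports in a common space. In cases (c)–(e), such embeddings do not change $f_X$ or $f_Y$. Applying Theorem 4 to each embedding gives the bound $c\,m^{1/p}GW_p\le2m^{1/p}GW_p$.

## 5 Conclusion

The landscape of a labelled sample is a fixed max–min expression in distances. It is therefore Lipschitz in the sample, and its expectation is Lipschitz in the measure. This covers every degree, every layer $k$, every $p\geq1$ and all three families of complexes. The argument gives no bound on the bottleneck distance between diagrams, and the theorem does not need one.

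# Appendix

## A Technical results

**Proof of Lemma 1.** Let $r(i)$ be the least $j$ with $x_j=x_i$. Then $f_X(\sigma\cup r(\sigma))=f_X(\sigma)$. Hence the straight-line homotopy from the identity to $r$ retracts every $\{f_X\le\alpha\}$ onto its subcomplex on the vertices $r(i)$. So we may assume that the points are distinct.

Cases (a), (c), (d) and (e) are now the definitions. An unattained infimum in (a) affects only finitely many values of $\alpha$, and so moves no birth or death time.

Only case (b) uses the nerve theorem: a finite union of closed convex sets in $\mathbb R^n$ has the homology of their nerve, by an isomorphism that commutes with enlarging the sets (Bauer et al., 2023, Theorem A). The Čech complex is the nerve of the closed balls $B(x_i,\alpha)$. The $\alpha$-complex is the nerve of these balls, each intersected with the Voronoi cell of its centre. The two families have the same union, so the diagrams agree. ∎

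**Proof of Lemma 2.** Both sides of (3) are nonnegative, so it suffices to show that they exceed the same numbers $h\ge0$. Put
$$
K_h=\{f_X<t-h\},\qquad L_h=\{f_X\le t+h\}.
$$
By (2), and by (1) with $a$ just below $t-h$ and $a'=t+h$, the left side exceeds $h$ if and only if $(K_h,L_h)\in\mathcal R_k$. The right side exceeds $h$ if and only if some $(K,L)\in\mathcal R_k$ satisfies
$$
K\subseteq K_h\subseteq L_h\subseteq L .
$$
The first condition implies the second, with $(K,L)=(K_h,L_h)$. Conversely, under the second, $\widetilde H_q(K)\to\widetilde H_q(L)$ factors through $\widetilde H_q(K_h)\to\widetilde H_q(L_h)$. Hence $\beta(K_h,L_h)\ge\beta(K,L)\ge k$. ∎

## B Main Proof

**Proof of Theorem 4.** For $X,Y\in\mathbb X^m$, put $\delta_i=\rho(x_i,y_i)$ and $\Delta=\big(\sum_i\delta_i^p\big)^{1/p}$. When $X$ is replaced by $Y$:

- each $\rho(z,x_i)$ changes by at most $\delta_i\le\Delta$;
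- each $\rho(x_i,x_j)$ with $i\ne j$ changes by at most $\delta_i+\delta_j\le2^{1-1/p}\Delta$.

If every term of a maximum, minimum or infimum changes by at most $\varepsilon$, so does its value. Applying this to (3), and then to the table, gives

$$
\|\lambda_X-\lambda_Y\|_\infty\ \le\ \max_{\sigma\in\Sigma}|f_X(\sigma)-f_Y(\sigma)|\ \le\ c\,\Delta. \tag{4}
$$

In particular $X\mapsto\lambda_X(k,t)$ is continuous, so the expectations exist.

Let $\Pi$ be a coupling of $\mu$ and $\nu$, and draw $(x_1,y_1),\dots,(x_m,y_m)$ independently from $\Pi$. Then $X\sim\mu^{\otimes m}$ and $Y\sim\nu^{\otimes m}$. By (4) and Jensen's inequality,
$$
\big|\mathbb E\lambda_X(k,t)-\mathbb E\lambda_Y(k,t)\big|\le c\,\mathbb E\Delta\le c\,(\mathbb E\Delta^p)^{1/p}=c\,\Big(m\int\rho^p\,d\Pi\Big)^{1/p}.
$$
Take the supremum over $k$ and $t$, and the infimum over $\Pi$. ∎

## C About the Constant

**Proof of Proposition 5.** In $\mathbb R^N$ with the $\ell_1$ metric, let $\mu$ be uniform on the basis vectors $e_1,\dots,e_N$, and let $\nu$ be uniform on $2e_1,\dots,2e_N$. Let $\mathbb X$ consist of these $2N$ points. Moving $e_j$ to $2e_j$ shows that $W_{\rho,p}(\mu,\nu)\le1$.

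Take $m=2$ and $q=0$. In both cases (d) and (e),
$$
\lambda_X(1,t)=\min\{t,\ \rho(x_1,x_2)-t\}_+ .
$$
At $t=2$ this always vanishes for a sample from $\mu$. For a sample from $\nu$ it equals $2$ with probability $1-1/N$. So any valid constant satisfies $2(1-1/N)\le c\,2^{1/p}$. Letting $N\to\infty$ gives $c\ge2^{1-1/p}$. ∎

The failure of $c=1$ in case (d) is not confined to degree zero. In $\mathbb R^2$ with the $\ell_\infty$ metric, let $\mu$ be uniform on $\{\pm e_1,\pm e_2\}$, and let $\nu$ be its dilation by $4/3$. Then $W_{\rho,p}(\mu,\nu)\le1/3$.

In degree one, a sample containing all four points has diagram $\{(1,2)\}$ under $\mu$ and $\{(4/3,8/3)\}$ under $\nu$. Every other sample has an empty diagram. For $m=8$, all four points occur with probability $\pi\ge1-4(3/4)^8>1/2$. The expected landscapes therefore differ at $t=2$ by $2\pi/3>1/3$, which exceeds $8^{1/p}/3$ for large $p$.
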